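\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\newcommand{\eps}{\varepsilon}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\title[Unavoidable flats and doubly exponential size]{Unavoidable flats in matroids of at most doubly exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $t$, we prove that there is a constant $c>0$ such that every matroid of sufficiently large rank $r$ with at most $2^{2^{cr}}$ points has a rank-$t$ flat that is representable over a finite field. More precisely, its lattice of flats has a rank-$t$ interval that is Boolean or a projective geometry. No minor is excluded, and the field may be arbitrarily large. This extends a theorem of Ge on matroids excluding a uniform minor. For matroids of this size, it reduces Geelen's conjecture on unavoidable flats to matroids representable over finite fields.
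\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Ge~\cite{Ge26} recently established the following Ramsey theorem for flats.

\begin{theorem}\label{thm:ge}
Let $s\ge2$ and $n\ge1$ be integers. If a simple matroid has no $U_{s,2s}$-minor and its rank is sufficiently large, then it has a rank-$n$ flat that is free or is a projective or affine geometry over a finite field.
\end{theorem}

For matroids representable over a fixed finite field, Theorem~\ref{thm:ge} is due to Geelen, Kroeker, and Nelson~\cite{GKN26}, who built on the prime-field case of Geelen and Kroeker~\cite{GK23}. All three papers are steps towards a conjecture of Geelen, in which the excluded minor is replaced by a bound on the lines of the matroid itself; see~\cite[Conjecture~1.2]{Ge26}.

\begin{conjecture}\label{conj:geelen}
Let $\ell,n\ge2$ be integers. If every line of a simple matroid has at most $\ell$ points and its rank is sufficiently large, then it has a rank-$n$ flat that is free or is a projective or affine geometry over a finite field.
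\end{conjecture}

The conjecture predicts that a finite field appears inside a matroid about which nothing algebraic is assumed. In Ge's proof, the field comes from~\cite[Theorem~1.5]{Ge26}, which says that a matroid of large rank with no $U_{s,2s}$-minor has a large flat representable over a finite field. That result rests on the structure theory of minor-closed classes~\cite{GN17,N15}, and so it does not apply once arbitrarily large uniform minors are allowed. We show that the excluded minor can be replaced by a very weak bound on the number of points.

\begin{theorem}\label{thm:representable}
For each integer $t\ge1$, there are a real number $c_{\ref{thm:representable}}(t)>0$ and an integer $R_{\ref{thm:representable}}(t)$ such that every matroid of rank $r\ge R_{\ref{thm:representable}}(t)$ with at most
\[
2^{2^{c_{\ref{thm:representable}}(t)\,r}}
\]
points has a rank-$t$ flat that is representable over a finite field.
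\end{theorem}

By comparison, excluding a fixed line as a minor allows only exponentially many points, and excluding a fixed uniform minor allows only an exponential covering number. Theorem~\ref{thm:representable} remains true with covering numbers in place of numbers of points, and in that form it contains~\cite[Theorem~1.5]{Ge26}.

We deduce Theorem~\ref{thm:representable} from a more precise statement. For flats $G\subseteq F$ of a matroid $M$, the \emph{interval} $[G,F]$ is the simplification of $(M|F)/G$. Logarithms are to base two.

\begin{theorem}\label{thm:interval}
For each integer $t\ge4$, there is an integer $K_{\ref{thm:interval}}(t)$ with the following property. Let $n\ge1$ and $m\ge4$ be integers, and let $M$ be a simple matroid with at most $m$ elements. If
\[
r(M)\ge 2^n\bigl(K_{\ref{thm:interval}}(t)+300t^2\log\log m\bigr),
\]
then $M$ has an independent flat of rank $n$ or an interval isomorphic to $\PG(t-1,q)$ for some prime power $q$.
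\end{theorem}

Free matroids and projective geometries show that both outcomes are needed and that $q$ cannot be bounded in terms of $n$ and $t$. Affine geometries over fields of order at least three show that ``interval'' cannot be replaced by ``flat''.

Nelson and Norin~\cite{NN21} proved that a simple matroid with no large independent flat has exponentially many points, and binary projective geometries show that no more can be said in general. By Theorem~\ref{thm:interval}, the bound becomes doubly exponential unless a projective geometry is present. The case $n=2$ is a Sylvester--Gallai theorem for arbitrary matroids.

We do not prove Conjecture~\ref{conj:geelen}. Theorem~\ref{thm:representable} shows that only two cases of it remain: matroids with doubly exponentially many points, and matroids representable over finite fields of unbounded order.

The main obstacle to Theorem~\ref{thm:interval} is that the minors of $M$ may have lines that are enormous compared with $r(M)$. Geelen and Kabell~\cite{GK09a} find projective geometries in dense matroids with no $U_{2,\ell+2}$-minor, but they fix $\ell$ and let the rank grow. Lemma~\ref{lem:dense-to-pg}, the heart of our proof, works in the opposite regime. It finds $\PG(t-1,q)$ in a matroid of rank $10t$, for every large $\ell$, provided that the number of points is within a factor of about $\sqrt\ell$ of Kung's upper bound. The lemma is in the spirit of the sum-product theorem of Bourgain, Katz, and Tao~\cite{BKT04}, where a set with little growth is shown to be close to a subfield, and of the work of Bays and Breuillard~\cite{BB21}, where nearly extremal counts force a modular geometry. Our proof uses neither result and needs no coordinates.

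The double logarithm arises as follows. We repeatedly pass to a flat of small codimension in which the longest line minor is shorter by a fixed power. This can be done only $O(t\log\log m)$ times. When it is no longer possible, we find either a minor dense enough for Lemma~\ref{lem:dense-to-pg} or a two-point line that lets us enlarge an independent flat.

Section~\ref{sec:preliminaries} collects standard facts and deals with two-point lines. Section~\ref{sec:dense} proves Lemma~\ref{lem:dense-to-pg}, and Section~\ref{sec:sylvester} treats matroids without two-point lines. We prove Theorems~\ref{thm:representable} and~\ref{thm:interval} in Section~\ref{sec:proofs} and derive consequences in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:preliminaries}

Matroids are finite, and undefined terms are as in Oxley~\cite{Oxley}. We write $\eps(M)$ for the number of points of $M$, and $\alpha(M)$ for the largest rank of an independent flat of a simple matroid $M$. The \emph{codimension} of a flat $F$ is $r(M)-r(F)$. We abbreviate $\cl(A\cup B)$ to $A\vee B$ and $\cl(A\cup\{x\})$ to $A\vee x$. Sets $A$ and $B$ are \emph{skew} if $r(A\cup B)=r(A)+r(B)$.

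We identify the flats of an interval $[G,F]$ with the flats of $M$ lying between $G$ and $F$. Thus its points are the flats that cover $G$ and are contained in $F$, and an interval of an interval of $M$ is an interval of $M$. If $A$ is a flat and $x\notin A$, then the parallel class of $M/A$ containing $x$ is $(A\vee x)-A$.

Submodularity gives the following rule, which we use repeatedly: for flats $A$ and $B$ and a flat $D\subseteq A\cap B$,
\begin{equation}\label{eq:modular}
r(A)+r(B)-r(A\vee B)=r(D)\quad\text{implies}\quad A\cap B=D.
\end{equation}
In particular, if $A\subseteq F$ are flats and $x\notin F$, then $(A\vee x)\cap F=A$.

Let $\lambda(M)$ be the least integer $\ell\ge1$ such that $M$ has no $U_{2,\ell+2}$-minor. If $r(M)\ge2$, then the Scum Theorem~\cite[Theorem~3.3.1]{Oxley} provides a flat $B$ of codimension two with $\eps(M/B)=\lambda(M)+1$.

Our proofs of Theorems~\ref{thm:representable} and~\ref{thm:interval} use two further classical results. The first is due to Kung~\cite{Kung93}.

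\begin{theorem}\label{thm:kung}
If $\ell\ge2$ and $\lambda(M)\le\ell$, then $\eps(M)\le(\ell^{r(M)}-1)/(\ell-1)\le2\ell^{r(M)-1}$.
\end{theorem}

The second combines Birkhoff's description of modular matroids with the Veblen--Young Theorem; see~\cite[Sections~6.1 and~6.9]{Oxley}.

\begin{theorem}\label{thm:veblen}
Let $M$ be a simple matroid of rank $t\ge4$. If every line of $M$ has at least three points and meets every hyperplane, then $M\cong\PG(t-1,q)$ for some prime power $q$.
\end{theorem}

\begin{corollary}\label{cor:equal-lines}
Let $s\ge2$, and let $M$ be a simple matroid of rank $t\ge4$ in which every rank-two interval has exactly $s+1$ points. Then $M\cong\PG(t-1,s)$.
\end{corollary}
\begin{proof}
Suppose that a line $L$ is disjoint from a hyperplane $H$. Extend a basis of $L$ to a basis of $M$ using $t-2$ elements of $H$, and let $B$ be the flat that these elements span. Then $H$ and the flats $B\vee e$, for $e\in L$, are $s+2$ distinct hyperplanes containing $B$. This is impossible, so Theorem~\ref{thm:veblen} applies.
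\end{proof}

The next observation, used in~\cite{Ge26} and~\cite{NN21}, carries information from intervals back to flats.

\begin{proposition}\label{prop:lift}
Let $G\subseteq F$ be flats of a simple matroid $M$. There is a flat $T$ skew to $G$ with $T\vee G=F$. For every such $T$, the matroid $M|T$ is isomorphic to a spanning restriction of $[G,F]$. Consequently, $\alpha(N)\le\alpha(M)$ for every interval $N$ of $M$.
\end{proposition}
\begin{proof}
The closure in $M$ of a basis of $(M|F)/G$ is a suitable flat. Skewness gives $M|T=(M/G)|T$, and this matroid is simple and has rank $r(F)-r(G)$. For the last assertion, note that an independent flat of $N$ is a free interval of $M$.
\end{proof}

\begin{proposition}\label{prop:classes}
Let $A\subseteq B$ be proper flats of a simple matroid $M$, and let $d=r(B)-r(A)$.
\begin{enumerate}
\item If $\lambda(M)\le\ell$, then each parallel class of $M/B$ is a union of at most $\ell^d$ parallel classes of $M/A$.
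\item If every line of $M$ has at least $s+1$ points, then so does every line of every interval of $M$, and each parallel class of $M/B$ is a union of at least $s^d$ parallel classes of $M/A$.
\end{enumerate}
\end{proposition}
\begin{proof}
The assertion about lines of intervals follows from Proposition~\ref{prop:lift}. For the rest, we may assume that $d=1$. If $x\notin B$, then the parallel classes of $M/A$ inside $(B\vee x)-B$ correspond to the points of the line $[A,B\vee x]$ other than $B$.
\end{proof}

Taking $A=\emptyset$ in Proposition~\ref{prop:classes} bounds the number of elements in a parallel class of $M/B$.

\subsection{Independent flats and two-point lines}

Geelen and Kroeker~\cite{GK22} showed how two-point lines in contractions can be assembled into independent flats. The next lemma refines the inductive step of their argument.

\begin{lemma}\label{lem:two-point}
Let $M$ be a simple matroid in which some flat of codimension two lies in exactly two hyperplanes. Then $M$ has an interval $N$ such that $r(N)\ge(r(M)-1)/2$ and $\alpha(N)<\alpha(M)$.
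\end{lemma}
\begin{proof}
Let $H_1$ and $H_2$ be the two hyperplanes, so $E(M)=H_1\cup H_2$. A line joining an element of $H_1-H_2$ to an element of $H_2-H_1$ meets each of $H_1$ and $H_2$ only once, and so has exactly two points. Fix $x\in H_1-H_2$ and $y\in H_2-H_1$. Choose a maximal flat $G$ such that $y\in G\subseteq H_2$ and $G\cup\{x\}$ is a flat; the choice is possible because $\{x,y\}$ is a flat. Let
\[
N_1=M|G\qquad\text{and}\qquad N_2=[G\cup\{x\},E(M)].
\]
Since $r(N_1)+r(N_2)=r(M)-1$, it suffices to show that $\alpha(N_i)<\alpha(M)$ for both $i$.

Adding $x$ to an independent flat of $N_1$ gives an independent flat of $M$, so $\alpha(N_1)<\alpha(M)$.

Let $D_1,\ldots,D_k$ be the points of an independent flat of $N_2$, where $k\ge1$; if $N_2$ has rank zero, then there is nothing to prove. Each $D_i$ is a flat of $M$ covering $G\cup\{x\}$. If $D_i\subseteq H_2\cup\{x\}$, then $D_i\cap H_2$ contradicts the maximality of $G$. So we may choose $z_i\in D_i-(H_2\cup\{x\})$. Then $z_i\in H_1-H_2$, and hence $\{y,z_i\}$ is a line.

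The set $Z=\{z_1,\ldots,z_k\}$ is independent and skew to $G\cup\{x\}$. Thus the flat $W=Z\vee y$ has rank $k+1$, and it is contained in $D_1\vee\cdots\vee D_k=D_1\cup\cdots\cup D_k$. For each $i$,
\[
r(W)+r(D_i)-r(W\vee D_i)=(k+1)+(r(G)+2)-(r(G)+1+k)=2,
\]
so $W\cap D_i=\{y,z_i\}$ by~\eqref{eq:modular}. Therefore $W=Z\cup\{y\}$ is an independent flat of $M$, and $\alpha(N_2)<\alpha(M)$.
\end{proof}

\section{Projective geometries from dense matroids}\label{sec:dense}

We now prove the central lemma. Counting shows that two flats which are not skew acquire a common point when a typical element is contracted. Starting from a flat $T$, we contract a few random elements and show that no further contraction can add a point to the span of $T$. All the required intersection points must then be present already.

\begin{lemma}\label{lem:dense-to-pg}
Let $t\ge4$ and $\ell\ge400t^2$ be integers. Let $M$ be a simple matroid of rank $10t$ with $\lambda(M)\le\ell$ and $|E(M)|\ge\ell^{10t-3/2}$. Then, for every rank-$t$ flat $T$ of $M$, there are a flat $G$ skew to $T$ and a prime power $q$ such that $[G,T\vee G]\cong\PG(t-1,q)$.
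\end{lemma}
\begin{proof}
Write $E=E(M)$, $r=10t$, and $u=4t$. By Theorem~\ref{thm:kung}, every proper flat $J$ satisfies
\begin{equation}\label{eq:small-flats}
|J|\le2\ell^{r-2}\le2\ell^{-1/2}|E|.
\end{equation}

\begin{sublemma}\label{claim:meet}
Let $A$ and $B$ be flats such that $J=A\vee B$ is proper. Let $D\subseteq A\cap B$ be a flat with $r(A)+r(B)-r(J)>r(D)$. Then, for all but at most $2\ell^{r-2}$ elements $x\in E-J$, the flat $(A\vee x)\cap(B\vee x)$ is not contained in $D\vee x$.
\end{sublemma}

Partition $E-J$ into \emph{cells}, where two elements lie in the same cell if they are parallel in both $M/A$ and $M/B$. Each cell lies in one parallel class of $M/J$. By Theorem~\ref{thm:kung} and Proposition~\ref{prop:classes}, the number of cells is at most
\[
2\ell^{r-r(J)-1}\cdot\ell^{r(J)-r(A)}\cdot\ell^{r(J)-r(B)}\le2\ell^{r-2-r(D)}.
\]
If $(A\vee x)\cap(B\vee x)\subseteq D\vee x$, then the cell containing $x$ lies in a parallel class of $M/D$, and so has at most $\ell^{r(D)}$ elements. At most $2\ell^{r-2}$ elements lie in such cells. Thus~\ref{claim:meet} holds.

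For a flat $G$ skew to $T$, let $w(G)$ be the number of points of $[G,T\vee G]$. Let $w^*$ be the maximum of $w(G)$ over all flats $G$ that are skew to $T$ and have rank at most $u+1$. Theorem~\ref{thm:kung} gives $w^*\le2\ell^{t-1}$.

\begin{sublemma}\label{claim:attained}
There is a flat $G$ of rank $u$ that is skew to $T$ and has $w(G)=w^*$.
\end{sublemma}

Let $G_0$ attain the maximum, and let $J=T\vee G_0$. Let $Y$ contain one element from each parallel class of $(M|J)/G_0$, so $|Y|=w^*$. Say that $x\in E$ \emph{captures} $y\in Y$ if $x\notin J$ and
\[
(T\vee x)\cap(G_0\vee y\vee x)\ne\{x\}.
\]
For each $y\in Y$, we have $r(T)+r(G_0\vee y)-r(J)=1$. So~\ref{claim:meet} applies with $A=T$, $B=G_0\vee y$, and $D=\emptyset$. Together with~\eqref{eq:small-flats}, it shows that the proportion of elements of $E$ that fail to capture $y$ is at most $4\ell^{-1/2}\le\ell^{-1/4}$.

Choose $x_1,\ldots,x_u\in E$ independently and uniformly at random. The probability that some $y\in Y$ is captured by none of them is at most
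\[
2\ell^{t-1}\cdot\ell^{-u/4}=2/\ell.
\]
Each flat $J\vee x_1\vee\cdots\vee x_{i-1}$ with $i\le u$ has rank at most $t+2u<r$. By~\eqref{eq:small-flats}, the probability that $x_i$ lies in this flat for some $i$ is at most $2u\ell^{-1/2}\le2/5$. Hence we can fix $x_1,\ldots,x_u$ so that they form a $u$-element independent set of $M/J$ and every $y\in Y$ is captured by one of them.

Let $G=\cl(\{x_1,\ldots,x_u\})$ and $W=G_0\vee G$. Then $G$ has rank $u$ and is skew to $T$. For each $y\in Y$, choose an element $x_i$ that captures $y$, and choose
\[
y'\in\bigl((T\vee x_i)\cap(G_0\vee y\vee x_i)\bigr)-\{x_i\}.
\]
Since $r(T\vee W)=t+r(G_0)+u$, rule~\eqref{eq:modular} gives
\[
(T\vee x_i)\cap W=\{x_i\}\qquad\text{and}\qquad(W\vee y)\cap J=G_0\vee y.
\]
The first equation shows that $y'\notin W$, and hence that $W\vee y'=W\vee y$. The second shows that the flats $W\vee y$, for $y\in Y$, are distinct. Therefore the flats $G\vee y'$ are distinct points of $[G,T\vee G]$. So $w(G)\ge w^*$, and~\ref{claim:attained} holds.

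Fix $G$ as in~\ref{claim:attained}, and let $F=T\vee G$ and $P=[G,F]$.

\begin{sublemma}\label{claim:saturated}
If $x\in E-F$ and $z\in(F\vee x)-(G\vee x)$, then there is a point $C$ of $P$ such that $C\vee x=G\vee x\vee z$.
\end{sublemma}

The map $C\mapsto C\vee x$ sends points of $P$ to points of $[G\vee x,F\vee x]$. It is injective, since $(C\vee x)\cap F=C$. The flat $G\vee x$ has rank $u+1$ and is skew to $T$, so $w(G\vee x)\le w^*=w(G)$. The map is therefore surjective, which is~\ref{claim:saturated}.

We finish by checking that $P$ satisfies the hypotheses of Theorem~\ref{thm:veblen}. By~\eqref{eq:small-flats}, we have $|E-F|\ge|E|/2>2\ell^{r-2}$.

Let $A$ be a line of $P$, and let $B$ be a hyperplane of $P$ that does not contain $A$. As flats of $M$, they satisfy $A\vee B=F$ and $r(A)+r(B)-r(F)=r(G)+1$. By~\ref{claim:meet} with $D=G$, there are $x\in E-F$ and $z\in(A\vee x)\cap(B\vee x)$ with $z\notin G\vee x$. The point $C$ given by~\ref{claim:saturated} satisfies $C\vee x\subseteq(A\vee x)\cap(B\vee x)$. Intersecting with $F$ gives $C\subseteq A\cap B$. So every line of $P$ meets every hyperplane of $P$.

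Finally, let $A$ be a line of $P$, so $A$ has rank $u+2$ in $M$. The matroid $M/A$ has at most $2\ell^{r-u-3}$ parallel classes, and $|E-F|\ge\ell^{r-3/2}/2$. Hence some $x\in E-F$ satisfies
\[
|(A\vee x)-A|\ge\tfrac14\ell^{u+3/2}.
\]
By~\ref{claim:saturated}, every element of $(A\vee x)-A$ lies in $(C\vee x)-C$ for some point $C$ of $P$ with $C\subseteq(A\vee x)\cap F=A$. Each set $(C\vee x)-C$ has at most $\ell^{u+1}$ elements, by Proposition~\ref{prop:classes}. So the line $A$ has at least $\sqrt\ell/4\ge3$ points. Theorem~\ref{thm:veblen} now gives $P\cong\PG(t-1,q)$.
\end{proof}

\section{Matroids with no two-point lines}\label{sec:sylvester}

The first lemma of this section supplies the dense minor required by Lemma~\ref{lem:dense-to-pg}. In the absence of two-point lines, a long line minor forces growth in every parallel class at once.

\begin{lemma}\label{lem:dense}
Let $d\ge1$ be an integer, let $s\ge1$ be a real number, and let $M$ be a simple matroid with $r(M)>d$. Suppose that, for every flat $A$ of codimension at most $d$,
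\begin{enumerate}
\item no interval $[B,A]$ is a two-point line, and
\item $\lambda(M|A)\ge s$.
\end{enumerate}
Then $M$ has a flat $A$ of codimension $d$ with $\eps(M/A)\ge(s/2)^{d-1}$.
\end{lemma}
\begin{proof}
A hyperplane $H$ has $\eps(M/H)=1$. So it suffices to show that each flat $A$ of codimension between $1$ and $d-1$ covers a flat $A'$ with $\eps(M/A')\ge(s/2)\eps(M/A)$.

By (ii), there is a flat $B\subseteq A$ such that $[B,A]$ is a line with $k\ge s$ points, say $A_1,\ldots,A_k$. Let $D$ be a flat covering $A$, and consider the plane $[B,D]$. Its lines have the same rank in $M$ as $A$, so each of them has at least three points by (i).

Fix a point $X$ of this plane that is not on the line $A$. For each $i$, choose a third point $Y_i$ on the line through $X$ and $A_i$. The points $Y_1,\ldots,Y_k$ are distinct and are not on $A$. Each $Y_j$ lies on $k$ lines that meet $A$, and two distinct points lie on only one common line. Hence at least
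\[
k+(k-1)+\cdots+1\ge k^2/2
\]
lines of $[B,D]$ other than $A$ meet $A$. Each such line is a flat of $M$ that covers exactly one $A_i$, and it determines $D$, which is its join with $A$. Summing over $D$ gives
\[
\sum_{i=1}^k\eps(M/A_i)\ge\frac{k^2}{2}\,\eps(M/A).
\]
Thus some $A_i$ is a suitable choice for $A'$.
\end{proof}

The factor of two lost at each step of Lemma~\ref{lem:dense} is harmless only when the line minors are very long. When they are short, we work with the shortest lines instead. The proof of~\ref{claim:small-class} below extends the induction in~\cite{GK22} from two-point lines to lines of any given length.

\begin{lemma}\label{lem:bounded}
Let $t\ge4$ and $\ell\ge2$ be integers. Every simple matroid $M$ with no two-point line, with $\lambda(M)\le\ell$, and with $r(M)\ge(t+1)^\ell$ has an interval isomorphic to $\PG(t-1,q)$ for some prime power $q$.
\end{lemma}
\begin{proof}
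Call a simple matroid \emph{$s$-thick} if all its lines have at least $s+1$ points. By Proposition~\ref{prop:classes}, this property is inherited by intervals.

\begin{sublemma}\label{claim:small-class}
Let $s,\rho\ge2$ and $j\ge0$ be integers. Let $N$ be an $s$-thick matroid in which every rank-$\rho$ interval has a line with exactly $s+1$ points. If $r(N)\ge j\rho+1$, then $N$ has a rank-$j$ flat $A$ and an element $x\notin A$ such that $|(A\vee x)-A|\le s^j$.
\end{sublemma}

We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$, and let $F$ be a flat of codimension $\rho$. By hypothesis, there is a flat $J$ such that $[F,J]$ is a line with exactly $s+1$ points, say $H_0,\ldots,H_s$. These flats have union $J$.

Call a line of $N$ \emph{transverse} if it joins an element of $H_i-F$ to an element of $H_k-F$ for some $i\ne k$. Such a line is skew to $F$ and meets each of $H_0,\ldots,H_s$ at most once. Since $N$ is $s$-thick, it consists of exactly one element from each set $H_i-F$. Fix a transverse line $L=\{e_0,\ldots,e_s\}$, where $e_i\in H_i$.

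The interval $[L,J]$ has rank $r(N)-\rho$, so the induction hypothesis applies to it. We obtain flats $L\subseteq K_0\subseteq K\subseteq J$, with $r(K_0)=j+1$ and $r(K)=j+2$, such that at most $s^{j-1}$ planes through $L$ lie in $K$ but not in $K_0$.

Let $A=K_0\cap H_0$, and note that $e_0\in A$. If $z\in K_0-H_0$, then, as $s\ge2$, the line $\cl(\{z,e_k\})$ is transverse for some $k\ge1$. This line contains an element of $A$, so $z\in A\vee L=A\vee e_1$. Hence $K_0=A\vee e_1$ and $r(A)=j$.

Next we find $x\in K-(K_0\cup H_0)$. Take $z\in K-K_0$. If $z\notin H_0$, let $x=z$. Otherwise, let $x$ be a third point on $\cl(\{z,e_1\})$; this line meets $H_0$ only in $z$ and meets $K_0$ only in $e_1$.

Let $Q=(A\vee x)-A$. Then $Q$ is disjoint from both $H_0$ and $K_0$. For $z\in Q$, the plane $L\vee z$ lies in $K$ but not in $K_0$. Since $e_1\notin A\vee x$, this plane meets $A\vee x$ in the line $\cl(\{e_0,z\})$. That line is transverse, so the plane contains exactly $s$ elements of $Q$. Therefore $|Q|\le s\cdot s^{j-1}$, and~\ref{claim:small-class} holds.

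\begin{sublemma}\label{claim:equality}
Let $s\ge2$, let $A$ be a rank-$t$ flat of an $s$-thick matroid $N$, and let $x\notin A$. If $|(A\vee x)-A|\le s^t$, then $N|A\cong\PG(t-1,s)$.
\end{sublemma}

Let $B\subseteq B'\subseteq A$ be flats with $r(B')=r(B)+2$. By Proposition~\ref{prop:classes}, the set $(A\vee x)-A$ is a union of at least $s^{t-r(B')}$ parallel classes of $N/B'$. Each of these is a union of at least $s^2$ parallel classes of $N/B$, and each of those has at least $s^{r(B)}$ elements. Equality must hold throughout. So the plane $[B,B'\vee x]$ has exactly $s^2$ points off the line $[B,B']$.

Each line joining the point $B\vee x$ to a point of $[B,B']$ contains at least $s-1$ of the other $s^2-1$ points. Hence $[B,B']$ has at most $s+1$ points, and so it has exactly $s+1$. Now~\ref{claim:equality} follows from Corollary~\ref{cor:equal-lines}.

For $2\le s\le\ell+1$, let $\rho_s=(t+1)^{\ell+2-s}$. The matroid $M$ is $2$-thick and has rank at least $\rho_2$. Choose $s\le\ell+1$ as large as possible such that $M$ has an $s$-thick interval $N$ of rank at least $\rho_s$. Since $\lambda(M)\le\ell$, we have $s\le\ell$. By the choice of $s$, every interval of $N$ of rank $\rho_{s+1}$ has a line with exactly $s+1$ points. Also $r(N)\ge t\rho_{s+1}+1$. Applying~\ref{claim:small-class} with $j=t$, and then~\ref{claim:equality}, completes the proof.
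\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

For $t\ge4$, let
\[
d=10t,\qquad \ell_0=16^{d},\qquad K_0=(t+1)^{\ell_0},\qquad K_{\ref{thm:interval}}(t)=K_0+d.
\]
We first combine the results of Sections~\ref{sec:dense} and~\ref{sec:sylvester}.

\begin{lemma}\label{lem:dichotomy}
Let $t\ge4$ and $m\ge4$ be integers, and let $h=K_{\ref{thm:interval}}(t)+300t^2\log\log m$. Let $M$ be a simple matroid with at most $m$ elements and $r(M)\ge h$. Then either
\begin{enumerate}
\item $M$ has an interval isomorphic to $\PG(t-1,q)$ for some prime power $q$, or
\item $M$ has a two-point line $[B,A]$ as an interval, where $A$ has codimension at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (ii) fails. Construct flats $E(M)=F_0\supseteq F_1\supseteq\cdots$ as follows. If $\lambda(M|F_i)\ge\ell_0$ and there is a flat $F'\subseteq F_i$ such that
\[
r(F')\ge r(F_i)-d\qquad\text{and}\qquad\lambda(M|F')<\lambda(M|F_i)^{1-1/(4d)},
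\]
then let $F_{i+1}=F'$. Otherwise stop. Let $F=F_k$ be the last flat constructed.

If $k\ge1$, then
\[
1\le\log\lambda(M|F_{k-1})\le e^{-(k-1)/(4d)}\log m.
\]
Since $4\ln2<3$, it follows in all cases that $k\le1+3d\log\log m$. Thus $F$ has codimension at most $d+300t^2\log\log m=h-K_0$.

Let $M'=M|F$ and $\ell=\lambda(M')$. Then $r(M')\ge K_0>d$. As (ii) fails, no interval $[B,A]$ of $M'$ is a two-point line when $A$ has codimension at most $K_0$ in $M'$.

Suppose that $\ell<\ell_0$, and let $G$ be a flat of codimension $K_0$ in $M'$. The interval $[G,F]$ has rank $(t+1)^{\ell_0}$ and has no two-point line, so Lemma~\ref{lem:bounded} gives (i).

Now suppose that $\ell\ge\ell_0$. Since the construction stopped at $F$, every flat $A$ of codimension at most $d$ in $M'$ has $\lambda(M'|A)\ge\ell^{1-1/(4d)}$. By Lemma~\ref{lem:dense}, some flat $A$ of codimension $d$ in $M'$ satisfies
\[
\eps(M'/A)\ge\Bigl(\tfrac12\ell^{1-1/(4d)}\Bigr)^{d-1}\ge2^{-d}\ell^{d-5/4}\ge\ell^{d-3/2},
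\]
where the last inequality uses $\ell\ge16^d$. The interval $[A,F]$ has rank $10t$ and no $U_{2,\ell+2}$-minor, and $\ell\ge400t^2$. So Lemma~\ref{lem:dense-to-pg} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Fix $t$ and $m$, and let $h$ be as in Lemma~\ref{lem:dichotomy}. We show, by induction on $n$, that the conclusion holds under the weaker assumption $r(M)\ge(2^n-2)h+1$. For $n=1$, any point is an independent flat of rank one.

Let $n\ge2$, so $r(M)\ge h$. We may assume that no interval of $M$ is a projective geometry of rank $t$. By Lemma~\ref{lem:dichotomy}, there is a flat $A$ with $r(A)\ge r(M)-h$ such that $M|A$ satisfies the hypothesis of Lemma~\ref{lem:two-point}. Hence $M$ has an interval $N$ with $\alpha(N)<\alpha(M)$ and
\[
r(N)\ge\frac{r(M)-h-1}{2}\ge(2^{n-1}-2)h+\frac h2\ge(2^{n-1}-2)h+1.
\]
The matroid $N$ has at most $m$ elements, and its intervals are intervals of $M$. By induction, $\alpha(N)\ge n-1$. Thus $\alpha(M)\ge n$.
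\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:representable}]
Flats of a representable matroid are representable, so we may assume that $t\ge4$. Loops and parallel elements do not affect representability, so we may assume that the matroid $M$ is simple. Let
\[
c=c_{\ref{thm:representable}}(t)=\frac{1}{2^{t+1}\cdot300t^2}\qquad\text{and}\qquad R_{\ref{thm:representable}}(t)=2^{t+1}K_{\ref{thm:interval}}(t).
\]
Let $r=r(M)$ and $m=|E(M)|$. Then $m\ge4$ and $\log\log m\le cr$, so
\[
2^t\bigl(K_{\ref{thm:interval}}(t)+300t^2\log\log m\bigr)\le r/2+r/2=r.
\]
Apply Theorem~\ref{thm:interval} with $n=t$. An independent flat is representable over $\GF(2)$. If instead $M$ has an interval isomorphic to $\PG(t-1,q)$, then Proposition~\ref{prop:lift} gives a rank-$t$ flat of $M$ that is representable over $\GF(q)$.
\end{proof}

\section{Ramsey and geometric consequences}\label{sec:consequences}

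\subsection{Covering numbers and uniform minors}

For an integer $a\ge1$, let $\tau_a(M)$ be the least number of sets of rank at most $a$ that cover $E(M)$. A bound on $\tau_a(M)$ does not bound the number of points of $M$, but it does so in a large flat.

\begin{lemma}\label{lem:covering}
Every simple matroid $M$ has a flat of rank at least $r(M)/2^{a-1}$ with at most $\tau_a(M)^{2^{a-1}}$ elements.
\end{lemma}
\begin{proof}
The case $a=1$ is trivial. By induction, it suffices to find, for $a\ge2$, a flat $F$ with $r(F)\ge r(M)/2$ and $\tau_{a-1}(M|F)\le\tau^2$, where $\tau=\tau_a(M)$.

Cover $E(M)$ by $\tau$ flats of rank at most $a$, and call a member of this cover \emph{large} if it has more than $\tau$ elements. Let $F$ be a flat of maximum rank that contains no large member. Each flat covering $F$ contains a large member $B$, and so equals $F\vee B$. Thus $\eps(M/F)\le\tau$. By Proposition~\ref{prop:lift}, a flat of rank $r(M)-r(F)$ skew to $F$ has at most $\tau$ elements, so it contains no large member. Hence $r(F)\ge r(M)/2$.

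Each member of the cover meets $F$ either in a set of rank at most $a-1$ or in at most $\tau$ elements. So $\tau_{a-1}(M|F)\le\tau^2$.
\end{proof}

Applying Theorem~\ref{thm:interval} inside this flat gives the following.

\begin{corollary}\label{cor:covering}
For all integers $a\ge1$ and $t\ge4$, there is a real number $c>0$ such that every simple matroid $M$ of sufficiently large rank $r$ with $\tau_a(M)\le2^{2^{cr}}$ has an independent flat of rank $t$ or an interval isomorphic to $\PG(t-1,q)$ for some prime power $q$.
\end{corollary}

Geelen and Kabell~\cite{GK09b} proved that a matroid $M$ of rank at least $s$ with no $U_{s,2s}$-minor has $\tau_{s-1}(M)\le\binom{2s-1}{s-1}^{r(M)-s+1}$. So Corollary~\ref{cor:covering} applies to such matroids. If $t\ge s$, then the field must have order less than $2s$, since otherwise $\PG(t-1,q)$ has a $U_{s,2s}$-restriction. By Proposition~\ref{prop:lift}, we recover~\cite[Theorem~1.5]{Ge26}, now with an explicit bound and without the results of~\cite{GN17,N15}. As in~\cite{Ge26}, Theorem~\ref{thm:ge} then follows from~\cite{GKN26}.

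\subsection{Geelen's conjecture}

A bound on line lengths is inherited by flats, so Theorem~\ref{thm:representable} gives the following reduction.

\begin{corollary}\label{cor:reduction}
Fix $\ell,n\ge2$. Suppose that Conjecture~\ref{conj:geelen} holds for matroids representable over finite fields, with a rank threshold independent of the field. Then there is a real number $c>0$ such that it holds for all simple matroids $M$ with at most $2^{2^{c\,r(M)}}$ elements.
\end{corollary}

We do not know whether the bound on the number of points can be removed from Theorem~\ref{thm:representable}. If it can, then Conjecture~\ref{conj:geelen} is equivalent to its finite-field case.

\subsection{Sylvester--Gallai configurations}

Murty~\cite{Murty70} showed that a simple rank-$r$ matroid with no two-point line has at least $2^r-1$ elements. The case $n=2$ of Theorem~\ref{thm:interval} gains a full exponential when projective geometries are excluded.

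\begin{corollary}\label{cor:sylvester}
For each integer $t\ge4$, there is a real number $c>0$ such that every simple matroid of sufficiently large rank $r$ with no two-point line either has a $\PG(t-1,q)$-minor for some prime power $q$ or has more than $2^{2^{cr}}$ elements.
\end{corollary}

For example, $\PG(3,q)$ is not representable over any division ring of characteristic zero. So, over every such division ring, a set of $m$ points in a projective space that determines no two-point line spans a subspace of dimension $O(\log\log m)$, with an absolute implied constant. For the complex numbers and the quaternions, constant bounds were proved by Kelly~\cite{Kelly86} and by Elkies, Pretorius, and Swanepoel~\cite{EPS06}.

\subsection{Perfect matroid designs}

A \emph{perfect matroid design} is a matroid in which flats of the same rank have the same size; see~\cite{Deza92}. For these matroids, the conclusion of Theorem~\ref{thm:representable} holds for every flat of the given rank.

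\begin{corollary}\label{cor:pmd}
For each integer $t\ge4$, there is a real number $c>0$ with the following property. If $M$ is a simple perfect matroid design of sufficiently large rank $r$ with at most $2^{2^{cr}}$ elements, then there is a prime power $q$ such that every rank-$t$ flat of $M$ is $\GF(q)$-representable.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:interval} with $n=t$. If one rank-$t$ flat is independent, then all of them are. So we may assume that $[G,F]\cong\PG(t-1,q)$ for some flats $G$ and $F$. Given a rank-$t$ flat $T$, choose a flat $G'$ skew to $T$ with $r(G')=r(G)$. In a perfect matroid design, the number of points of an interval depends only on the ranks of its two ends. Hence every rank-two interval of $[G',T\vee G']$ has $q+1$ points. By Corollary~\ref{cor:equal-lines} and Proposition~\ref{prop:lift}, the matroid $M|T$ is isomorphic to a restriction of $\PG(t-1,q)$.
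\end{proof}

\end{document}
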